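\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{parrafo}[theorem]{{\!}}
\numberwithin{equation}{theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pd}{\check{\mathbb{P}}^2}

\title[Lipschitz equisingularity and integral closure]{Lipschitz equisingularity of hypersurfaces: integral closure and the double of the Jacobian ideal.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F(p,t)=0$ define a family of hypersurfaces of $\C^n$ with an isolated singularity at the origin. Gaffney's infinitesimal Lipschitz condition requires the double of $\partial F/\partial t$ to be integral over the double of the Jacobian ideal. It holds whenever the family is trivialized by a Lipschitz vector field.

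We settle the converse. For surfaces in $\C^3$ the condition is equivalent to generic Zariski equisingularity, and to the existence of such a vector field. For every $n\geq 4$ there is a family which satisfies it, even in its strong form, and whose fibers are not bi-Lipschitz homeomorphic.

The condition is a test on pairs of points. In $\C^n$ a test of this kind needs at least $2^{n-2}$ points in order to produce a Lipschitz vector field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A family of hypersurfaces $X_t\subset\C^n$ with an isolated singularity at the origin is given by one equation, say $F(p,t)=0$. Let $X$ be the total space, let $\m\subset \calo_X$ be the ideal of the parameter axis, and let $J\subset\calo_X$ be generated by the partial derivatives of $F$ in the variables $p$. By work of Teissier, Whitney's conditions along the axis amount to an integral dependence, namely $\partial F/\partial t\in\overline{\m J}$.

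A Lipschitz condition involves two points at a time. Accordingly, Gaffney attached to a function $h$ its \emph{double} $h_D=(h(p),h(q))$, defined on pairs of points of a fiber, and to an ideal $I$ the module $I_D$ spanned by the doubles of its elements. He proposed the two \emph{infinitesimal Lipschitz conditions}
$$iL_A:\ (\partial F/\partial t)_D\in\overline{J_D},\qquad\qquad iL_{\m}:\ (\partial F/\partial t)_D\in\overline{(\m J)_D}$$
as the basis for a theory of bi-Lipschitz equisingularity in terms of integral closure. The second implies the first, and the first holds if the family is trivialized by a Lipschitz vector field. The problem left open is whether these conditions imply bi-Lipschitz triviality.

The answer depends on the dimension. Main Theorem \ref{main} says that for surfaces in $\C^3$ the weaker condition $iL_A$ is already equivalent to generic Zariski equisingularity, and to the existence of a trivializing Lipschitz vector field. On the other hand, Theorem \ref{counter} provides, for every $n\geq 4$, a family satisfying $iL_\m$ whose special fiber is not bi-Lipschitz homeomorphic to the other fibers.

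In Section 2 both conditions are translated into inequalities. Sections 3 and 4 deal with surfaces. There the integral dependence is restricted to pairs of points with parallel tangent planes, where it becomes a differential inequality for a difference of critical values. This gives control first of the Gauss map (Proposition \ref{degree}), and then of the discriminant of a generic projection (Proposition \ref{divisible}).

The examples are constructed in Section 5. In Section 6 pairs are replaced by $k$-tuples, and Theorem \ref{kpoints} shows that the number of points which have to be tested grows exponentially with $n$.

The double and the two conditions are due to Gaffney (\cite{G2}, \cite{G3}; the second condition is written $iL_{m_Y}$ there). He proved that $iL_A$ holds at a general value of the parameter. Genericity and necessity are studied in greater generality by Gaffney and da Silva in \cite{GS}. For plane curves Whitney's conditions already imply bi-Lipschitz triviality, by the theory of Zariski and Pham--Teissier (\cite{PT}). As far as we know sufficiency had not been decided for any $n\geq 3$.

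The passage from Zariski equisingularity of surfaces to bi-Lipschitz triviality is not ours. It was obtained by Neumann and Pichon, who also treat its converse (\cite{NP}), and by Parusi\'nski and P\u{a}unescu (\cite{PP}), whose formulation we use. The device of differentiating polar branches with respect to the direction of projection comes from Brian\c{c}on--Henry and Teissier (\cite{BH}, \cite{T2}). The families of Section 5 are analogs, in higher dimension, of the family $z^3+tx^4z+x^6+y^6$ of Brian\c{c}on and Speder (\cite{BS}).

\section{Doubles of ideals and velocities.}

\begin{parrafo}\label{setup}
Fix $F\in\C\{p,t\}$, where $p\in\C^n$ and $t\in\C$. Set $X=\{F=0\}$ and $T=\{0\}\times\C$. We always assume that $T$ is the set of common zeros of $F$ and of its partial derivatives in $p$. So each fiber $X_t\subset \C^n$ is singular at the origin, and only there. Subscripts on $F$ denote partial derivatives, and $d_pF$ is the differential in the variables $p$. Germs are replaced by small representatives, and $C$ denotes a positive constant which may change from line to line.

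A \emph{velocity} at a point $p\in X_t$ is a vector $v\in\C^n$ such that
$$F_t(p,t)+d_pF(v)=0.$$
For $p\neq 0$ the velocities form a translate of the tangent hyperplane of $X_t$. At $p=0$ every vector is a velocity.
\end{parrafo}

\begin{definition}
Write $(p,q,t)$ for the points of $X\times_TX$. For $h\in\calo_X$ set
$$h_D=(h(p,t),h(q,t))\in\calo_{X\times_TX}^2.$$
For an ideal $I\subset \calo_X$, let $I_D$ be the submodule generated by all $h_D$, $h\in I$. The family satisfies $iL_A$ if $(F_t)_D\in\overline{J_D}$ at the origin, and $iL_\m$ if $(F_t)_D\in\overline{(\m J)_D}$ at the origin.
\end{definition}

Here the bar denotes the integral closure of a submodule: $h\in \overline{M}$ if $h$ belongs to $M$ after pull-back by any germ of analytic curve.

\begin{lemma}\label{pointwise}
1) $iL_A$ holds if and only if there is a constant $C$ such that, for all $(p,q,t)\in X\times_TX$ near the origin, there are velocities $v$ at $p$ and $w$ at $q$ with
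$$|v|,|w|\leq C,\qquad |v-w|\leq C|p-q|.$$

2) $iL_\m$ holds if and only if one can find velocities of the form $v=Ap+v'$, $w=Aq+w'$, where $A$ is a matrix and
$$\|A\|\leq C,\qquad |v'|\leq C|p|\,|p-q|,\qquad |w'|\leq C|q|\,|p-q|.$$
\end{lemma}

\begin{proof}
Let $s_1,\dots,s_r$ generate a submodule $M$ of a free module. By \cite[Prop. 1.11]{G1}, $h\in\overline M$ if and only if $|\phi(h)|\leq C\max_i|\phi(s_i)|$ at all nearby points and for all linear forms $\phi$. By duality this means that, at each point, the value of $h$ is a combination of the values of the $s_i$ with uniformly bounded coefficients.

If $I=\langle g_1,\dots,g_r\rangle$, the identity
$$(ag)_D=a(p)\,g_D+\big(0,(a(q)-a(p))g(q)\big)$$
and the symmetric one show that $I_D$ is generated by the elements
$$(g_i)_D,\qquad \big((p_l-q_l)g_i(p),0\big),\qquad \big(0,(p_l-q_l)g_i(q)\big),$$
where $p_l,q_l$ are the coordinates of $p,q$. Both statements follow by applying this to the obvious generators of $J$ and of $\m J$.
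\end{proof}

\begin{parrafo}
We say that the family satisfies $(L_\infty)$ if there are a ball $B\subset \C^n$ around $0$ and a constant $C$ with the following property. For each small $t$ there is a $C$-Lipschitz map $v:X_t\cap B\to\C^n$ such that $v(0)=0$ and $v(p)$ is a velocity at $p$ for all $p$. By Lemma \ref{pointwise}, $(L_\infty)$ implies $iL_A$.

We recall why such fields can be integrated.
\end{parrafo}

\begin{lemma}\label{flow}
If $(L_\infty)$ holds then, for each small $t$, there is a germ of bi-Lipschitz homeomorphism of $(\C^n,0)$ which maps $X_0$ onto $X_t$.
\end{lemma}

\begin{proof}
The $C$-Lipschitz maps $\C^n\to\C^n$ vanishing at $0$ form a compact metrizable space. Consider the pairs $(s,v)$, where $s\in[0,1]$ and $v$ is such a map whose values on $X_{st}\cap B$ are velocities. They form a closed set, which projects onto $[0,1]$ by Kirszbraun's extension theorem. So there is a Borel section $s\mapsto v_s$.

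The flow of $p'=t\,v_s(p)$ is bi-Lipschitz and fixes the origin. The function $F_t+d_pF(v_s(p))$ is Lipschitz in $p$ and vanishes on $X_{st}$, so it is $O(|F|)$ near any point of $X\setminus T$. By Gronwall's inequality, the flow carries the germ $X_0$ onto the germ $X_{st}$.
\end{proof}

The next lemma is what turns an integral dependence into a statement of constancy.

\begin{lemma}\label{order}
Let $\delta(a,s)$ be holomorphic on a polydisc in $\C^r\times\C$ centered on $\{s=0\}$, and assume that $\delta(a,0)=0$. If
$$|\partial_s\delta|\leq C\Big(|\delta|+\sum_i|\partial_{a_i}\delta|\Big),$$
then $\delta$ is identically zero.
\end{lemma}

\begin{proof}
Otherwise $\delta=s^k\delta_0$, with $k\geq1$ and $\delta_0(a,0)\neq0$ for some $a$. For this $a$ the left side has order $k-1$ in $s$, and the right side is $O(|s|^k)$.
\end{proof}

\begin{parrafo}\label{split}
We shall also use Puiseux's theorem with parameters, in the following form. Let $Z$ be a finite branched covering of a neighborhood of $0$ in $\C^r\times\C$, with coordinates $(a,t)$. Near a general point $(a_0,0)$ the branch locus of $Z_{\rm red}$ is contained in $\{t=0\}$. So after a base change $t=s^N$ the covering becomes, near that point, a union of graphs of holomorphic sections which are disjoint for $s\neq0$.

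Since $\partial_s=Ns^{N-1}\partial_t$, a bound for $\partial_t$ is also a bound for $\partial_s$.
\end{parrafo}

\section{On the Gauss map of a family of surfaces.}

In this section and in the next one $n=3$ and $p=(x,y,z)$. The goal here is to show that, under $iL_A$, at most one point of $X_t$ has a prescribed general tangent plane.

\begin{parrafo}\label{conormal}
Let $\mathcal C\subset X\times\Pd$ be the closure of the graph of the Gauss map $(p,t)\mapsto[d_pF]$ on $X\setminus T$. It is analytic of pure dimension three, and $\mathcal C\cap\{p=0\}$ has dimension at most two. Consider the components of this last set other than $\{p=0,t=0\}\times\Pd$. They meet $\{t=0\}$ along a proper algebraic subset of $\Pd$. The limits at $0$ of tangent planes of $X_0$ also form a proper algebraic subset. \emph{We choose the coordinate $x$ so that $[dx]$ lies outside both.}

After shrinking, there is a neighborhood $U$ of $[dx]$ such that
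$$p=0\iff t=0\qquad\text{on }\ \mathcal C_U=\mathcal C\cap(X\times U).$$
In particular $\mathcal C_U\to T\times U$ is finite. Let $e\geq0$ be its degree. Each fiber has at most $e$ points. Note that no plane in $U$ is a limit at the origin of tangent planes of a fixed fiber $X_t$.
\end{parrafo}

\begin{parrafo}\label{teissier}
Let $\mu^{(i)}_t$ be the Milnor number at $0$ of the section of $X_t$ by a general linear subspace of dimension $i$. These numbers are upper semicontinuous in $t$, and $\mu^{(1)}_t+1$ is the multiplicity. We recall two facts from \cite[Ch. II]{T1}, for an isolated hypersurface singularity $f(x_1,\dots,x_r)$.

\medskip
a) If $f|_{x_1=0}$ also has an isolated singularity, the colength of the ideal $\langle f,\partial_2f,\dots,\partial_rf\rangle$ is $\mu(f)+\mu(f|_{x_1=0})$.

b) If a hyperplane is not a limit of tangent hyperplanes, the section by it has the Milnor number of a general hyperplane section.
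\medskip

The equations $F=F_y=F_z=0$ define a complete intersection which is finite, hence flat, over $T$. By a) and b), its fiber over $t$ has length $\mu^{(3)}_t+\mu^{(2)}_t$ at the origin. For $t\neq0$ the rest of this fiber is the fiber of $\mathcal C_U$ over $(t,[dx])$. The latter has length $e$, because $\mathcal C_U$ is smooth over $t\neq 0$. Therefore
\begin{equation}\label{jump}
e=\big(\mu^{(3)}_0-\mu^{(3)}_t\big)+\big(\mu^{(2)}_0-\mu^{(2)}_t\big)\qquad(t\neq0).
\end{equation}
Moreover, if $e=1$ and $t\neq0$, the function $x$ has exactly one critical point on $X_t\setminus\{0\}$, and it is non-degenerate.
\end{parrafo}

\begin{proposition}\label{degree}
If $iL_A$ holds, then $e\leq1$.
\end{proposition}

\begin{proof}
Write the elements of $U$ as $\xi=dx+a\,dy+b\,dz$, and suppose that $e\geq2$. By \ref{split}, near a general $(a,b)$ and for $t=s^N$, there are two different holomorphic maps $q_1(a,b,s)$, $q_2(a,b,s)$ which vanish at $s=0$ and have the following property. For $s\neq0$, $q_i$ is a smooth point of $X_t$ with tangent plane $\ker\xi$.

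Differentiate $F(q_i,t)=0$. The vectors $\partial_aq_i$ and $\partial_bq_i$ lie in $\ker\xi$, and $\partial_tq_i$ is a velocity. So $g_i=\xi(q_i)$ satisfies
$$\partial_ag_i=y(q_i),\qquad\partial_bg_i=z(q_i),\qquad\partial_tg_i=\xi(v)$$
for \emph{any} velocity $v$ at $q_i$. Set $\delta=g_1-g_2$. The first two formulas give
$$|q_1-q_2|\leq C\big(|\delta|+|\partial_a\delta|+|\partial_b\delta|\big).$$
The third one, together with Lemma \ref{pointwise}, gives $|\partial_t\delta|\leq C|q_1-q_2|$. By Lemma \ref{order}, $\delta=0$. But then $q_1=q_2$, which is a contradiction.
\end{proof}

\begin{corollary}\label{equimult}
If $iL_A$ holds, then $\mu^{(1)}_t$ is constant, and $\mu^{(2)}_0-\mu^{(2)}_t\leq e\leq 1$.
\end{corollary}

\begin{proof}
The inequality follows from (\ref{jump}), which also shows that $\mu^{(3)}_t$ or $\mu^{(2)}_t$ is constant. A family of isolated hypersurface singularities with constant Milnor number has constant multiplicity. This is classical for plane curves, and in general it is the theorem of Fern\'andez de Bobadilla and Pe{\l}ka (\cite{BP}). Apply it to the surfaces, or to their sections by a general plane.
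\end{proof}

\section{On polar curves and discriminants.}

\begin{parrafo}\label{polar}
This section leads to Main Theorem \ref{main}. Until its statement we assume that $iL_A$ holds, that $x$ is as in \ref{conormal}, and that the $z$-axis is not in the tangent cone of $X_0$.

Consider the projections $(x,y,z)\mapsto(x,y-uz)$, for small $u$, and their polar curves:
$$\Gamma=\{F=F_z+uF_y=0\}\subset X\times\C.$$
Apply \ref{teissier}, a) to the plane curve $X_t\cap\{x=0\}$. Since the multiplicity is constant, the fiber of $\Gamma$ over $(x,u,t)=(0,u,t)$ has length
$$m_t=\mu^{(2)}_t+\mu^{(1)}_t$$
at $p=0$. So $\Gamma$ is a complete intersection, finite and flat of degree $m=m_0$ over the space of $(x,u,t)$. By Corollary \ref{equimult},
\begin{equation}\label{mt}
m-e\leq m_t\leq m,\qquad m_t\geq2.
\end{equation}

Let $p_i=(x,y_i,z_i)$, $1\leq i\leq m$, be the points of $\Gamma$ over $(x,u,t)$, repeated according to multiplicity. Set
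$$h_i=y_i-uz_i,\qquad\delta_{ij}=h_i-h_j,\qquad\D(x,u,t)=\prod_{i\neq j}\delta_{ij}.$$
The discriminant of the projection of $X_t$ is the plane curve
$$\Delta_{u,t}:\quad\prod_i\big(Y-h_i(x,u,t)\big)=0,$$
and the holomorphic function $\D$ is, in turn, the discriminant of this equation.
\end{parrafo}

\begin{lemma}\label{formulas}
The function $\D(x,u,0)$ is not identically zero. Where $\D\neq0$, set $\sigma_i=\partial_xh_i$. Then $p_i$ is a smooth point of $X_t$, with tangent plane
\begin{equation}\label{plane}
dy-u\,dz-\sigma_i\,dx=0,
\end{equation}
and $\delta=\delta_{ij}$ satisfies
\begin{equation}\label{ineq}
|\partial_t\delta|\leq C(1+|\sigma_i|)\big(|\delta|+|\partial_u\delta|\big)+C|\partial_x\delta|.
\end{equation}
\end{lemma}

\begin{proof}
Where the fiber of $\Gamma$ is reduced the $p_i$ are holomorphic, and $p_i\neq0$ since $m_t\geq2$. Differentiating $F(x,h_i+uz_i,z_i,t)=0$, and using $F_z+uF_y=0$, we get
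$$F_x\,dx+F_y\,(dh_i+z_i\,du)+F_t\,dt=0.$$
Here $F_y\neq0$, for otherwise $F_x$ and $F_z$ would vanish too. This proves (\ref{plane}), and also that
$$\partial_uh_i=-z_i,\qquad\partial_th_i=(dy-u\,dz-\sigma_i\,dx)(v)$$
for any velocity $v$ at $p_i$. The first equality shows that
\begin{equation}\label{dist}
|p_i-p_j|\leq C\big(|\delta|+|\partial_u\delta|\big).
\end{equation}
If $v$ and $w$ are velocities at $p_i$ and $p_j$, the second equality shows that
$$\partial_t\delta=(dy-u\,dz-\sigma_i\,dx)(v-w)-\partial_x\delta\cdot dx(w).$$
So (\ref{ineq}) follows from Lemma \ref{pointwise}.

On $\Gamma\cap\{t=0,\ x\neq0\}$ we have $F_y\neq0$, as $[dx]$ is not a tangent plane of $X_0$. So this set is the graph of $u=-F_z/F_y$ over an open subset of $X_0\setminus\{0\}$, and it is smooth. Hence the fiber of $\Gamma$ over a general $(x,u,0)$ is reduced. By (\ref{dist}), no $\delta_{ij}$ vanishes identically on $\{t=0\}$.
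\end{proof}

\begin{parrafo}\label{count}
Let $M$ be the order in $x$ of $\D(x,u,0)$ for general $u$. Set
$$\psi_{ij}=\frac{\partial_x\delta_{ij}}{\delta_{ij}},\qquad Q=\prod_{i\neq j}\psi_{ij}.$$
The function $Q$ is meromorphic, and holomorphic where $\D\neq0$. For fixed $(u,t)$, each $\psi_{ij}$ has a Puiseux expansion at any point $x^*$, and so an order there, which is a rational number. If $\delta_{ij}$ vanishes at $x^*$, this order is exactly $-1$.

Fix a general small $u_0$. At $(u_0,0)$ all the $\delta_{ij}$ vanish at $x=0$, so $Q(x,u_0,0)$ has there a pole of order $m(m-1)$. Choose a closed disc around $x=0$ which contains no other zero or pole of $Q(x,u_0,0)$ or of $\D(x,u_0,0)$. By the argument principle, for $(u,t)$ near $(u_0,0)$ the function $\D$ has $M$ zeros in this disc, and
\begin{equation}\label{total}
\sum_{x^*}\ \sum_{i\neq j}\operatorname{ord}_{x^*}\psi_{ij}=-m(m-1),
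\end{equation}
where $x^*$ runs over the disc. The integral dependence enters through the fact that there is no cancellation in this sum.
\end{parrafo}

\begin{lemma}\label{nozeros}
For a general $u_0$, and for $(u,t)$ in a dense open subset of a neighborhood of $(u_0,0)$, no term of (\ref{total}) is positive.
\end{lemma}

\begin{proof}
Let $H$ be the union of $\{\D=0\}$ and of the divisor of zeros of $Q$. Outside $H$ the $\psi_{ij}$ are holomorphic and non-zero. Near $(0,u_0,0)$ we have $H\cap\{t=0\}=\{x=t=0\}$. So by \ref{split}, after moving $u_0$ and setting $t=s^N$, $H$ is a union of graphs $x=\chi(u,s)$, disjoint for $s\neq0$, with $\chi(u,0)=0$.

Along such a graph, and for $s\neq0$, the $p_i$ are Puiseux series in $x-\chi$ whose coefficients are locally holomorphic in $(u,s)$. A second application of \ref{split}, to the restriction of $\Gamma$ to the graph, allows us to assume that their constant terms are holomorphic in a whole neighborhood of $(u_0,0)$. These constant terms vanish at $s=0$.

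If the lemma fails then, along one of the graphs, some $\psi_{ij}$ has positive order for all $(u,s)$ in an open set. This means that
$$\delta_{ij}=\bar\delta(u,s)+(\text{terms of order}>1\text{ in }x-\chi),\qquad\bar\delta\not\equiv0.$$
By analytic continuation there is such an expansion, with the same function $\bar\delta$, at all $(u,s)$ with $s\neq0$. Fix $(u,s)$ with $\bar\delta\neq0$, and let $x$ tend to $\chi$. Then
$$\sigma_i-\sigma_j=\partial_x\delta_{ij}\to0,\qquad\partial_u\delta_{ij}\to\partial_u\bar\delta,\qquad\partial_t\delta_{ij}\to\partial_t\bar\delta.$$
By (\ref{plane}) the tangent planes at $p_i$ and $p_j$ have a common limit, whereas $p_i$ and $p_j$ have different limits. Since $e\leq1$, the limit plane is not in $U$. Hence the limit of $|\sigma_i|$ is bounded by a constant which depends only on $U$. Now (\ref{ineq}) gives
$$|\partial_t\bar\delta|\leq C\big(|\bar\delta|+|\partial_u\bar\delta|\big),$$
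and Lemma \ref{order} says that $\bar\delta\equiv0$. This is a contradiction.
\end{proof}

\begin{proposition}\label{divisible}
The degree $e$ is zero, and $\D(x,u,t)$ is divisible by $x^M$.
\end{proposition}

\begin{proof}
Fix a general $(u,t)$ as in Lemma \ref{nozeros}, with $t\neq0$. The orders of all the poles of all the $\psi_{ij}$ add up to $m(m-1)$. As $x\to0$, exactly $m_t$ of the points $p_i$ tend to the origin. The ordered pairs of these points contribute $m_t(m_t-1)$ to the sum.

\medskip
\emph{Case $e=0$.} Here $m_t=m$ by (\ref{mt}), so there are no other poles. Thus $\D(\cdot,u,t)$ vanishes only at $x=0$, necessarily with order $M$. As this holds for an open set of values $(u,t)$, $x^M$ divides $\D$.

\medskip
\emph{Case $e=1$.} We show that this case does not occur. Let $p^*$ be the critical point of $x$ on $X_t\setminus\{0\}$, and set $x^*=x(p^*)$. Near $p^*$ the surface is a graph $x=x^*+\varphi(y,z)$, where $\varphi$ has a non-degenerate critical point (\ref{teissier}). The polar curve is $\varphi_z+u\varphi_y=0$. It is smooth, and its tangent line is the orthogonal of the vector $(u,1)$ for the Hessian of $\varphi$. For general $u$ this vector is not isotropic. So $y-uz$ is a local coordinate on the polar curve, and $x-x^*$ has order two on it. Therefore exactly two of the $p_i$, say $p_1$ and $p_2$, tend to $p^*$, and
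$$h_1,h_2=h^*\pm c\,(x-x^*)^{1/2}+\cdots,\qquad c\neq0.$$
Note that $x^*\neq0$, since otherwise $m\geq m_t+2$.

For $j\geq3$ the slope $\sigma_j$ stays bounded as $x\to x^*$. Otherwise the limit of $p_j$ would give a second point in the fiber of $\mathcal C_U$ over $(t,[dx])$. So $\partial_x\delta_{1j}$ and $\partial_x\delta_{2j}$ have order $-1/2$. Each of the $4(m-2)$ ordered pairs of this kind contributes at least $1/2$, and exactly $1/2$ only if its difference does not vanish at $x^*$. The pairs $(1,2)$ and $(2,1)$ contribute $1$ each. So far we have found at least
$$m_t(m_t-1)+2(m-1)\ \geq\ (m-1)(m-2)+2(m-1)=m(m-1).$$
Equality must hold. Hence $m_t=m-1$, and the only differences which vanish anywhere in the disc are $\delta_{12},\delta_{21}$ at $x^*$, and those of the $m-1$ points through the origin at $x=0$. It follows that $\D(\cdot,u,t)$ has a simple zero at $x^*$ and a zero of order $M-1$ at $0$. It also follows that the germ of $\Delta_{u,t}$ at the origin has degree $m-1$ over the $x$-axis.

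By \ref{teissier}, a), a reduced plane curve germ of degree $d$ over the $x$-axis has a discriminant of order $\mu+d-1$. Thus
$$\mu(\Delta_{u,t})+m-2=M-1,\qquad\mu(\Delta_{u,0})+m-1=M.$$
So for general $u$ the curves $\Delta_{u,t}$ have the same Milnor number at the origin for $t=0$ and for general $t$. By semicontinuity they form a family with constant Milnor number, and hence with constant multiplicity.

Now $\Delta_{u,t}$ has multiplicity at most $m-1$ for general $t$. At $t=0$ the slopes $\sigma_i$ are bounded, because no tangent plane of $X_0$ lies in $U$. So $h_i=O(x)$, and $\Delta_{u,0}$ has multiplicity $m$. This is a contradiction.
\end{proof}

\begin{parrafo}\label{zariski}
A family of surfaces is \emph{Zariski equisingular} in the coordinates $(x,y,z)$ if the reduced discriminants of the projections to the $(x,y)$-plane form an equisingular family of plane curves. This is so if $\D(x,0,t)$ is a power of $x$ times a unit. The family is \emph{generically linearly} Zariski equisingular if it is Zariski equisingular after a generic linear change of $(x,y,z)$.

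Parusi\'nski and P\u{a}unescu prove that in the latter case $X$ has a Lipschitz stratification, in the sense of Mostowski, whose smallest stratum is $T$ (\cite[Section 2]{PP}). For such a stratification, any Lipschitz vector field on the smallest stratum extends locally to a Lipschitz vector field on $X$ which is tangent to the strata (\cite{Mo}).
\end{parrafo}

\begin{theorem}\label{main} (Main Theorem)
For a family of surfaces in $\C^3$ as in \ref{setup}, the following are equivalent:

i) $(F_t)_D$ is integral over $J_D$, that is, $iL_A$ holds.

ii) The family is generically linearly Zariski equisingular.

iii) There is a Lipschitz vector field $\partial/\partial t+v(p,t)$ on $X$, tangent to $X\setminus T$, with $v(0,t)=0$.

iv) Condition $(L_\infty)$ holds.

In particular, each of the conditions $iL_A$ and $iL_\m$ implies that the germs $(\C^3,X_t,0)$ are all bi-Lipschitz homeomorphic.
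\end{theorem}

\begin{proof}
Assume i). The requirements on the coordinates in \ref{conormal} and \ref{polar} define a non-empty Zariski open set of linear coordinate systems. The Taylor coefficients of $\D$ are regular functions on this set. So the order of $\D(x,0,0)$ takes its minimal value on a smaller non-empty Zariski open set, and there it is equal to $M$. For such coordinates, Proposition \ref{divisible} says that $\D$ is $x^M$ times a unit. This proves ii).

Assume ii), and extend the field $\partial/\partial t$ from $T$ to $X$ as in \ref{zariski}. The $t$-component of the extension is a complex valued Lipschitz function, equal to $1$ on $T$. Dividing by it we obtain iii).

Clearly iii) implies iv), and iv) implies i) by Lemma \ref{pointwise}. The last assertion follows from Lemma \ref{flow}.
\end{proof}

\section{On hypersurfaces of higher dimension.}

The examples in this section rest on a simple fact. At two points, any function of one variable $z$ can be interpolated by a polynomial of degree one. So a condition on pairs of points need not detect a deformation by a higher power of $z$.

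\begin{parrafo}\label{family}
Fix $n\geq4$, and write $p=(x,z)$ with $x=(x_1,\dots,x_{n-1})$. Set
\begin{equation}\label{F}
F=z^n+t\,x_1^4z^{n-2}+\sum_{j=0}^{n-3}a_j(x)z^j,
\end{equation}
where $a_j$ is a general form of degree $2(n-j)$. Then
$$F(\lambda x,\lambda^2z,t)=\lambda^{2n}F(x,z,t),$$
and $|z|\leq C|x|^2$ on $X$.

Let us say what is meant by general. Identify $b\in\C^{n-2}$ with the polynomial $P_b=z^n+\sum_{j\leq n-3}b_jz^j$. Divide $\C^{n-2}$ into finitely many smooth locally closed subvarieties, on each of which $P_b$ has a constant number of distinct roots. We ask that:

\medskip
1) the map $a=(a_0,\dots,a_{n-3})$ be transversal to these strata on $\C^{n-1}\setminus\{0\}$;

2) the equations $x_1=0$, $a(x)=0$ have no non-zero solution.
\medskip

The first condition holds for general forms by Sard's theorem, since $(a,x)\mapsto a(x)$ is a submersion for $x\neq0$. The second holds because we have $n-2$ general forms in $n-2$ variables. On the other hand $a(x)=0$ always has a non-zero solution in $\C^{n-1}$.

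Along a stratum the distinct roots are locally holomorphic, with constant multiplicities. So a tangent vector to the stratum at $b$, viewed as a polynomial, is divisible by $\gcd(P_b,P_b')$. Hence 1) implies that at any point $(x,t)=(x^0,0)$ with $x^0\neq0$,
\begin{equation}\label{span}
1,\ z\ \in\ \sum_i\C\,F_{x_i}+\langle F,F_z\rangle\subset\C[z].
\end{equation}
It is here, for the element $z$, that we use $n\geq4$.

The statement for the element $1$ shows that $X_0$ has an isolated singularity. By homogeneity and compactness, $X_t\setminus\{0\}$ is smooth for all small $t$. So we are in the setting of \ref{setup}.
\end{parrafo}

\begin{lemma}\label{nakayama}
Fix $x^0\neq0$ and $c^0\in\C^2$. Let $S$ be the ring of germs of holomorphic functions of $(x,t,c_1,c_2)$ at $(x^0,0,c^0)$. There are $\alpha=(\alpha_i)\in S^{n-1}$ and $\beta\in S[z]$ such that
$$F_t+\sum_i\alpha_iF_{x_i}+\beta F_z\ \in\ \big\langle F,\ (z-c_1)(z-c_2)\big\rangle\subset S[z].$$
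\end{lemma}

\begin{proof}
The $S$-module $S[z]/\langle F,F_z,(z-c_1)(z-c_2)\rangle$ is generated by $1$ and $z$. By (\ref{span}) and Nakayama's lemma, it is generated by the $F_{x_i}$.
\end{proof}

What matters in this lemma is that $\alpha$ does not depend on $z$.

\begin{proposition}\label{holds}
The family (\ref{F}) satisfies $iL_\m$.
\end{proposition}

\begin{proof}
We check the condition in Lemma \ref{pointwise}, 2). It suffices to show that any sequence $(p,q,t)\to0$ in $X\times_TX$ has a subsequence on which the condition holds with a uniform constant. We may assume that $|q|\leq|p|$, that $p\neq0$, and that the complex line through $p$ converges. The limit is spanned by a vector $(x^0,0)$. We may also assume that either $q=0$ throughout, or the line through $q$ converges.

Suppose first that both lines have the same limit. Let $\ell$ be a linear form in $x$ with $\ell(x^0)=1$. Set $\lambda=\ell(p)$ and $\lambda'=\ell(q)$, and write
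$$p=(\lambda\tilde x,\lambda^2c_1),\qquad q=(\lambda'\tilde x',\lambda'^2c_2).$$
Then $\tilde x,\tilde x'\to x^0$, and we may assume that $c=(c_1,c_2)$ converges. Take $\alpha$ and $\beta$ from Lemma \ref{nakayama}, and omit their arguments $t$ and $c$. By homogeneity
$$v=\big(\lambda\alpha(\tilde x),\lambda^2\beta(\tilde x,c_1)\big),\qquad w=\big(\lambda'\alpha(\tilde x'),\lambda'^2\beta(\tilde x',c_2)\big)$$
are velocities at $p$ and $q$, and $|v|\leq C|p|$.

Set $\rho=\lambda'/\lambda$ and $r=q-\rho p$. Note that $|\lambda'^2-\lambda\lambda'|\leq C|q|\,|p-q|$. So, up to errors of this size,
\begin{align*}
r&=\big(\lambda'(\tilde x'-\tilde x),\ \lambda'^2(c_2-c_1)\big),\\
w-\rho v&=\big(\lambda'(\alpha(\tilde x')-\alpha(\tilde x)),\ \lambda'^2(\beta(\tilde x',c_2)-\beta(\tilde x,c_1))\big).
\end{align*}
As $\alpha$ and $\beta$ have bounded derivatives, we can write $w-\rho v=r'+w'$, with $|r'|\leq C|r|$ and $|w'|\leq C|q|\,|p-q|$. Since $\ell(r)=0$ and $|p|\leq C|\ell(p)|$, there is a bounded matrix $A$ such that $Ap=v$ and $Ar=r'$. Then $w=Aq+w'$, as required.

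Suppose now that $q=0$, or that the two lines have different limits. The construction above, applied to $(p,p)$ and to $(q,q)$, gives velocities with $|v|\leq C|p|$ and $|w|\leq C|q|$ (take $w=0$ if $q=0$). When $q\neq0$ the angle between the two lines is bounded below. So in both cases there is a bounded matrix $A$ with $Ap=v$ and $Aq=w$.
\end{proof}

\begin{theorem}\label{counter}
For every $n\geq4$ the family (\ref{F}) of isolated hypersurface singularities in $\C^n$ satisfies $iL_\m$ and $iL_A$. However, for small $t\neq0$ the germs $(X_0,0)$ and $(X_t,0)$, with the distance induced from $\C^n$, are not bi-Lipschitz homeomorphic.
\end{theorem}

\begin{proof}
Only the second assertion remains to be proved. Consider the following property of a germ $(Y,0)\subset(\C^n,0)$.

\medskip
($*$) There are a constant $\kappa>0$ and a sequence of $n$-tuples $p_1,\dots,p_n$ in $Y\setminus\{0\}$, tending to $0$, such that $|p_i-p_1|=o(|p_1|^2)$, and such that the $p_i$ lie in $n$ different connected components of $Y\cap B(p_1,\kappa|p_1|^2)$.
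\medskip

This property is preserved by bi-Lipschitz homeomorphisms, with a smaller $\kappa$.

We show that $X_0$ has it. Let $x^0$ be a unit vector with $a(x^0)=0$. Choose unit vectors $x\to x^0$ at which $F(x,z,0)$ has $n$ distinct roots $c_1,\dots,c_n$. These roots tend to $0$. For each such $x$ choose $\lambda>0$, tending to $0$, so small that $B(x,\lambda)$ does not meet the discriminant. Set $p_i=(\lambda x,\lambda^2c_i)$. Over $B(\lambda x,\lambda^2)$ the hypersurface $X_0$ consists of $n$ disjoint sheets, one through each $p_i$. So ($*$) holds with $\kappa=1/2$.

Suppose that ($*$) holds for $X_t$, with $t\neq0$. Write $x(p_1)=\lambda x$, where $\lambda>0$ and $|x|=1$, and assume that $x\to x^0$. Lift the segment from $x(p_i)$ to $x(p_1)$ to a path in $X_t$ starting at $p_i$. By homogeneity and continuity of roots, this path has diameter $o(\lambda^2)$. So it stays in one component of $X_t\cap B(p_1,\kappa|p_1|^2)$.

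The $n$ end points are therefore distinct, and they give all the roots of $F(x,z,t)$. Hence the differences of these roots tend to $0$, and $F(x^0,z,t)$ has a single root. As there is no term in $z^{n-1}$, we get $F(x^0,z,t)=z^n$. This means that $x_1^0=0$ and $a(x^0)=0$, which contradicts \ref{family}, 2).
\end{proof}

\section{Further applications.}

\begin{parrafo}
Theorem \ref{counter} suggests testing more than two points. Say that a family satisfies $(L_k)$ if there is a constant $C$ such that, for small $t$, any $k$ points $p_1,\dots,p_k\in X_t$ near $0$ have velocities $v_1,\dots,v_k$ with
\begin{equation}\label{Lk}
|v_i|\leq C|p_i|,\qquad|v_i-v_j|\leq C|p_i-p_j|.
\end{equation}
Condition $(L_1)$ says that $F_t\in\overline{\m J}$, so it is Whitney equisingularity. Condition $(L_2)$ implies $iL_A$.

For surfaces, the Main Theorem shows that $iL_A$ implies every $(L_k)$. In particular it implies Whitney's conditions, although the ideal $\m$ does not appear in it.

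In the next theorem, part 1) is a direct consequence of Shvartsman's finiteness principle. Part 2) shows that the exponential growth which is known for that principle persists for isolated hypersurface singularities. For $n=3$ it is optimal, by the Main Theorem.
\end{parrafo}

\begin{theorem}\label{kpoints}
Let $n\geq3$.

1) For $k=2^{2n-1}$, condition $(L_k)$ is equivalent to $(L_\infty)$. So it implies bi-Lipschitz triviality.

2) For $k=2^{n-2}$, there is a family of weighted homogeneous isolated hypersurface singularities in $\C^n$ which satisfies $(L_{k-1})$ but not $(L_k)$.
\end{theorem}

\begin{proof}
1) Attach to each point of a metric space an affine subspace, of real dimension at most $d$, of a Euclidean space. Shvartsman proves in \cite{Sh} that if every subset of at most $2^{d+1}$ points has a $1$-Lipschitz selection, then the whole space has a Lipschitz selection, with a constant depending only on $d$. Apply this to $X_t$, attaching $\{0\}$ to the origin and the space of velocities to any other point. Here $d=2n-2$.

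\medskip
2) Give the coordinate $z_i$ of $\C^n$ the weight $w_i=n+1-i$. Let $\mathcal P$ be the space of weighted homogeneous polynomials of degree $2d$, where $d$ is a large multiple of $n!$. For $f,g\in\mathcal P$ and $f(p)=0$, we say that $v$ is a velocity at $p$ \emph{for the direction} $g$ if $g(p)+d_pf(v)=0$. We proceed in four steps.

\medskip
\emph{Step 1: a hypersurface in $\mathcal P$.} We work on the hyperplane $z_n=1$. For $\epsilon\in\{0,1\}^{n-2}$ set $P_\epsilon=(\epsilon_1,\dots,\epsilon_{n-2},0,1)$. Choose $f^0\in\mathcal P$ whose restriction to the hyperplane satisfies, at each $P_\epsilon$,
$$f^0=0,\qquad df^0=\sum_{i=1}^{n-2}(-1)^{\epsilon_i}dz_{i+1},\qquad\partial_1^2f^0=1.$$
For large $d$, the elements of $\mathcal P$ vanishing to order three at the $P_\epsilon$ have no common zero in $\C^n\setminus\{0\}$ outside the $\C^*$-orbits of these points. So by Bertini's theorem we may assume that $f^0$ has an isolated singularity. The same then holds for all $f$ near $f^0$.

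For each word $\eta=(\epsilon_{j+1},\dots,\epsilon_{n-2})$, $0\leq j\leq n-2$, we define a holomorphic germ $G_\eta(z_{j+2},\dots,z_{n-1};f)$. It will vanish at the base point given by $P_\epsilon$ and $f^0$, and satisfy there $\partial G_\eta/\partial z_{i+1}=(-1)^{\epsilon_i}$ for $i>j$. For $j=0$ it is the critical value of $f$, as a function of $z_1$ near $\epsilon_1$. For $j\geq1$ we solve the equation $G_{(0,\eta)}=G_{(1,\eta)}$ for $z_{j+1}$, and let $G_\eta$ be the common value. This is possible since the two derivatives with respect to $z_{j+1}$ are $1$ and $-1$. Note that
$$dG_\eta=\theta\,dG_{(0,\eta)}+(1-\theta)\,dG_{(1,\eta)},$$
where $\theta$ is the number, close to $1/2$, for which the term in $dz_{j+1}$ cancels.

The empty word gives an algebraic holomorphic function $\tau(f)$, with $\tau(f^0)=0$. Substituting back we get points $P_\epsilon(f)$ near $P_\epsilon$, at all of which $f$ takes the value $\tau(f)$. We also get numbers $c_\epsilon(f)$, close to $1/k$, such that
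\begin{equation}\label{dtau}
d\tau_f(g)=\sum_\epsilon c_\epsilon(f)\,g(P_\epsilon(f)).
\end{equation}
For $1\leq i\leq n-1$, let $E$ be the set of all $\epsilon$ with prescribed entries $\epsilon_i,\dots,\epsilon_{n-2}$. By construction the points $P_\epsilon(f)$, $\epsilon\in E$, have the same coordinates $z_i,\dots,z_n$, and
\begin{equation}\label{groups}
\sum_{\epsilon\in E}c_\epsilon(f)\,\partial_if(P_\epsilon(f))=0.
\end{equation}
If $\tau(f)=0$, then (\ref{groups}) also holds for $i=n$, with $E$ the set of all $\epsilon$. Indeed, Euler's relation gives $\partial_nf=-\sum_{i<n}w_iz_i\partial_if$ at each $P_\epsilon(f)$, and $z_i$ is constant on each set $E$ of index $i$.

\medskip
\emph{Step 2: failure of $(L_k)$.} Let $\tau(f)=0$ and $d\tau_f(g)=1$. Consider the $k$ zeros of $f$ obtained from the $P_\epsilon(f)$ by the weighted dilation of ratio $\lambda\to0$. Suppose that they have velocities $v_\epsilon$ for the direction $g$ satisfying (\ref{Lk}). By homogeneity and (\ref{dtau}),
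$$-1=\sum_{i=1}^n\lambda^{-w_i}\sum_\epsilon c_\epsilon(f)\,\partial_if(P_\epsilon(f))\,v_{\epsilon,i}.$$
The term $i=1$ is zero. For $i\geq2$, group the $\epsilon$ into the sets $E$ of (\ref{groups}). Within one set the points, and hence their velocities, differ by $O(\lambda^{w_{i-1}})$. So the right side is $O(\lambda)$, which is absurd. Thus the family $f+tg$ does not satisfy $(L_k)$.

\medskip
\emph{Step 3: directions along the level sets of $\tau$.} Complete $\tau$ by linear functions $a_i$ to local coordinates $(a,\tau)$ on $\mathcal P$. Given $f$ and zeros $p_1,\dots,p_{k-1}$ of $f$, let $K$ be the least constant for which (\ref{Lk}) can be fulfilled for each of the directions $\partial/\partial a_i$. This is a finite semialgebraic function.

\emph{Claim:} for a general $f^*$ with $\tau(f^*)=0$, $K$ is bounded near $(f^*;0,\dots,0)$.

Otherwise, semialgebraic choice and Puiseux's theorem with parameters give a real analytic map $(b,s)\mapsto(a,\tau;p_1,\dots,p_{k-1})$ along which $K\to\infty$ as $s\to0$. Here $b$ ranges over an open subset of $\{\tau=0\}$, $s\geq0$ is small, and the value at $s=0$ is $(b,0;0,\dots,0)$. After shrinking, each of $\tau$, $p_l$, $p_l-p_{l'}$ is either zero, or a positive power of $s$ times a nowhere vanishing analytic map.

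Let $\partial$ be one of the operators $\partial/\partial(\operatorname{Re}b_i)$ or $s\,\partial/\partial s$. The vectors $\partial p_l$ are velocities for the direction $\partial f$, and they satisfy (\ref{Lk}) with a uniform constant. If $\tau\not\equiv0$, express these directions in the frame $(\partial/\partial a_i,\ \tau\,\partial/\partial\tau)$. As $s\to0$ their matrix tends to a triangular matrix with diagonal $(1,\dots,1,\operatorname{ord}_s\tau)$. If $\tau\equiv0$, omit the last operator and the last vector of the frame. In both cases each $\partial/\partial a_i$ is a complex linear combination of the directions $\partial f$ with bounded coefficients. So $K$ stays bounded. This contradiction proves the claim.

\medskip
\emph{Step 4: validity of $(L_{k-1})$.} Take $f^*$ as in the claim, and $g$ with $d\tau_{f^*}(g)=1$. Let $f=f^*+tg$. Given $k-1$ zeros of $f$ near $0$, let $\Lambda\subset\mathcal P^*$ be the span of the evaluations at them.

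A linear form $\phi$ on $\mathcal P$ defines a bilinear form $(h,h')\mapsto\phi(hh')$ on the polynomials of degree $d$. Its rank is at most $k-1$ if $\phi\in\Lambda$. By (\ref{dtau}) its rank is $k$ if $\phi=d\tau_{f^*}$. So for small $t$ the distance from $d\tau_f$ to $\Lambda$ is bounded below, independently of the points. Hence there is a polynomial $g'\in\mathcal P$ of bounded norm which vanishes at the points, and such that $d\tau_f(g')=d\tau_f(g)$.

Now $g-g'$ is a bounded combination of the $\partial/\partial a_i$. By Step 3 it has velocities satisfying (\ref{Lk}). Since $g'$ vanishes at the points, they are also velocities for $g$. So the family $f^*+tg$ satisfies $(L_{k-1})$, and by Step 2 it does not satisfy $(L_k)$.
\end{proof}

\begin{remark}
The least $k$ for which $(L_k)$ implies $(L_\infty)$ for all families in $\C^n$ is therefore $2$ when $n=3$, and in general it lies between $2^{n-2}$ and $2^{2n-1}$. We do not determine its exact value for $n\geq4$.
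\end{remark}

\end{document}
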